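\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\title{A short proof of the lower bound for non-adaptive junta testing}
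\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Servedio, Tan, Waingarten and Xie
\cite{CSTWX17} that non-adaptive $\eps$-testers for $k$-juntas need
$\widetilde{\Omega}(k^{3/2}/\eps)$ queries, over their entire range of parameters.
The proof is one reduction from the problem of deciding which way a coin is biased,
and the cost of the reduction is a telescoping sum. It also sharpens the theorem:
for $2^{-k/2}\le\eps\le 1/6$ the bound is $\Omega(k^{3/2}/\eps)$, with no logarithmic loss.
\end{abstract}

\section{Introduction}

How much does a property tester lose by having to fix its queries in advance?
For testing juntas the loss is known to be polynomial, and the purpose of this paper
is to give a simple explanation of that fact.

A function $f\colon\zo^n\to\zo$ is a \emph{$k$-junta} if it depends on at most $k$
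of its variables. It is \emph{$\eps$-far} from $k$-juntas if
$\dist(f,g)=\Pr_x[f(x)\ne g(x)]\ge\eps$ for every $k$-junta $g$, where $x$ is uniform.
An \emph{$\eps$-tester for $k$-juntas} is a randomized algorithm that queries values
of $f$, and whose acceptance probability is at least $5/6$ on $k$-juntas and at most
$1/6$ on functions $\eps$-far from them. The tester is \emph{non-adaptive} if its set
of queries is determined by its random coins alone.

Junta testing was introduced by Fischer et al.~\cite{FKRSS04}. For adaptive testers,
Blais \cite{Bla09} showed that $O(k\log k+k/\eps)$ queries are enough. At constant
$\eps$, Chockler and Gutfreund \cite{CG04} proved a lower bound of $\Omega(k)$, which
Sa\u{g}lam \cite{Sag18} raised to the optimal $\Omega(k\log k)$.

For non-adaptive testers, the $\widetilde{O}(k^2)/\eps$ upper bound of \cite{FKRSS04}
was lowered to $O(k^{3/2}\log^3k/\eps)$ by Blais \cite{Bla08}. After several lower
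bounds that were nearly linear in $k$ \cite{Bla08,BGMW13,STW15}, Chen et
al.~\cite{CSTWX17} proved that the exponent $3/2$ is correct. Their argument passes
through two specially designed oracle problems, \textsf{SSSQ} and \textsf{SSEQ}.
It analyzes the second by sorting coordinates into dyadic bins, symmetrizing, and
applying an estimate of Roos for the distance between binomial distributions.
In its main range of parameters it yields
\[
\Omega\left(\frac{k^{3/2}}{\eps\,\log^3k\,\log^3(k/\eps)}\right).
\]
Levi and Waingarten \cite{LW18} later adapted this approach to tolerant testing.
We know of no earlier simplification of the proof in \cite{CSTWX17}.

\subsection{Our results}

We reprove the main theorem of \cite{CSTWX17} in the following explicit form.
Throughout, implied constants depend only on $\alpha$, and logarithms are in base $2$.

\begin{theorem}\label{thm:all}
Fix $\alpha\in(1/2,1)$. If $1\le k\le\alpha n$ and $2^{-n}\le\eps\le1/6$, then the
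query complexity of every non-adaptive $\eps$-tester for $k$-juntas is
\[
\Omega\left(\frac{k^{3/2}}{\eps\,\log^{3/2}(1/\eps)}\right)
=\widetilde{\Omega}(k^{3/2}/\eps).
\]
\end{theorem}

The exponent of the logarithm cannot be lowered in a statement covering this whole
range: when $k=\lfloor\alpha n\rfloor$ and $\eps=2^{-n}$, reading all of $f$ takes only
$1/\eps$ queries.

\subsection{High-level overview of the proof}

The logarithm is needed only when $\eps$ is exponentially small in $k$. The body of
the paper proves the next statement, which contains Theorem~2 of \cite{CSTWX17}.

\begin{theorem}\label{thm:main}
For each $\alpha\in(1/2,1)$ there is a $k_0$ with the following property. If
$k_0\le k\le\alpha n$ and $2^{-k/2}\le\eps\le1/6$, then every non-adaptive
$\eps$-tester for $k$-juntas has query complexity $\Omega(k^{3/2}/\eps)$.
\end{theorem}

Our hard functions are a variant of those of Chen et al. A random set $M$ of variables
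gives each input an \emph{address}. A hidden string $z$ of biased bits decides which of
$\Theta(k)$ further variables are active. The direction of the bias, whose size is
$\Theta(1/\sqrt{k})$, decides whether the function is a junta or is far from one.
Each address $a$ uses only the active variables in a random set $S_a$ of density
$\Theta(\eps/\sqrt{k})$. This design is due to \cite{CSTWX17}, as are the view of the
tester as estimating a bias and the idea of tracking the set $T_a$ of coordinates on
which the queries with address $a$ disagree. Three changes shorten the analysis.

\begin{enumerate}
\item \emph{We draw $S_a$ independently of $z$.} A simulator can then draw these sets
itself and look up $z_j$ only when $j\in S_a\cap T_a$ for some $a$. It needs only
ordinary access to the bits of $z$. The two oracle problems, the binning, the
symmetrization and Roos's estimate all give way to the textbook fact that detecting a
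bias $\gamma$ takes $\Omega(1/\gamma^2)$ coin tosses.

\item \emph{We make the size of $M$ random.} The number of addresses $a$ with
$j\in T_a$ is exactly the increase in the number of queried addresses when $j$ is added
to $M$. These increases telescope, so $q$ queries give $\sum_a|T_a|=O(q)$ on average.
We need no argument that queries sharing an address are close in Hamming distance.

\item \emph{We use a parity, not a random function, at each address.} The distance to
a junta can then be bounded by flipping all the variables it misses at once, with a
single Chernoff bound.
\end{enumerate}

Thus a tester with $q$ queries finds the bias from $O(q\eps/\sqrt{k})$ bits of $z$ on
average. As $\Omega(k)$ bits are needed, $q=\Omega(k^{3/2}/\eps)$.

The devices in the last two items have precedents. Averaging over the size of a random
set to make the increments of a monotone quantity small is a standard trick; it is the
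discrete counterpart of integrating the Margulis--Russo formula
(see \cite[Chapter~8]{OD14}). Parities selected by an address appear in lower bounds for
tolerant \cite{LW18} and quantum \cite{BGY26} testing.

\subsection{Organization and notation}

Section~\ref{sec:dist} constructs the hard distributions. Section~\ref{sec:coin} states
the coin problem, Section~\ref{sec:red} gives the reduction and deduces
Theorem~\ref{thm:main}, and Section~\ref{sec:coinproof} supplies the standard
calculation for coins. Appendix~\ref{app} derives Theorem~\ref{thm:all}.

Random objects are set in boldface. We write $x_{|B}$ for the restriction of $x$ to the
coordinates in $B$, and $x^{(V)}$ for $x$ with all coordinates in $V$ flipped. Let
$I_V(f)=\Pr_x[f(x)\ne f(x^{(V)})]$. If $g$ ignores the variables in $V$ and
$f(x)\ne f(x^{(V)})$, then $g$ differs from $f$ at $x$ or at $x^{(V)}$. Hence
\begin{equation}\label{eq:flip}
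\dist(f,g)\ge I_V(f)/2\qquad\text{whenever $g$ ignores the variables in $V$.}
\end{equation}
We use the Chernoff bound in this form: if a sum of independent $[0,1]$-valued random
variables has mean $\mu$, then it is below $4\mu/5$ with probability at most
$e^{-\mu/50}$.

\section{The distributions $\Dyes$ and $\Dno$}\label{sec:dist}

Let $\alpha,n,k,\eps$ be as in Theorem~\ref{thm:main}, and put
\[
m=\left\lfloor\frac{(1-\alpha)k}{4}\right\rfloor,\qquad
\gamma=\frac{3}{\sqrt{m}},\qquad
\rho=\frac{6\eps}{\sqrt{m}}.
\]
Then $k+2m\le n$ and $k-2m\ge3k/4$. Taking $k_0$ large ensures $\gamma,\rho<1/2$.
Both distributions are generated as follows.

\begin{enumerate}
\item Choose $\bs$ uniformly from $\{m+1,\dots,2m\}$. Then choose a uniformly random
pair of disjoint sets $\bM,\bW\subseteq[n]$ with $|\bM|=k-\bs$ and $|\bW|=2\bs$.
The \emph{address} of an input $x$ is $x_{|\bM}$.

\item For each address $a\in\zo^{\bM}$, choose a uniform bit $\br_a$ and a set
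$\bS_a\subseteq\bW$ that contains each element of $\bW$ with probability $\rho$.
All these choices are independent.

\item Independently of the above, choose $\bz\in\zo^n$ with independent bits. Each bit
is $1$ with probability $1/2-\gamma$ for $\Dyes$, and with probability $1/2+\gamma$
for $\Dno$.
\end{enumerate}
The resulting function is
\begin{equation}\label{eq:f}
\boldf(x)=\br_a\oplus\bigoplus_{j\in\bS_a}\bz_jx_j,\qquad\text{where }a=x_{|\bM}.
\end{equation}

Let $\bA=\{j\in\bW:\bz_j=1\}$, so that $\boldf$ depends only on variables in
$\bM\cup\bA$. Given $\bs$, the size $|\bM\cup\bA|$ has mean $k-2\bs\gamma$ under
$\Dyes$ and $k+2\bs\gamma$ under $\Dno$, and has variance at most $\bs/2\le m$.
Note that $2\bs\gamma\ge6\sqrt{m}$.

\subsection{A typical function from $\Dyes$ is a $k$-junta}

\begin{lemma}\label{lem:yes}
With probability at least $11/12$, $\boldf\sim\Dyes$ is a $k$-junta.
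\end{lemma}
\begin{proof}
By Chebyshev's inequality, $\Pr[\,|\bM\cup\bA|>k\,]\le1/36$.
\end{proof}

\subsection{A typical function from $\Dno$ is $\eps$-far from $k$-juntas}

Here a $k$-junta must miss $\sqrt{m}$ variables of $\bM\cup\bA$. Flipping them either
changes the address, or changes the parity in (\ref{eq:f}) at an $\Omega(\eps)$
fraction of the addresses.

\begin{lemma}\label{lem:no}
With probability at least $11/12$, $\boldf\sim\Dno$ is $\eps$-far from $k$-juntas.
\end{lemma}
\begin{proof}
By Chebyshev's inequality, $|\bM\cup\bA|\ge k+\sqrt{m}$ except with probability at most
$1/25$. Fix outcomes of steps 1 and 3 for which this holds. Every $k$-junta ignores
some $V\subseteq M\cup A$ with $|V|\ge\sqrt{m}$, so by (\ref{eq:flip}) it is enough to
have $I_V(\boldf)\ge2\eps$ for all such $V$.

Fix $V$. We first check that every $x$ satisfies
\begin{equation}\label{eq:point}
\Pr\big[\boldf(x)\ne\boldf(x^{(V)})\big]\ge2.5\,\eps.
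\end{equation}
If $V$ meets $M$, then $x$ and $x^{(V)}$ have different addresses, and the probability
is $1/2\ge3\eps$. Otherwise $V\subseteq A$, the two inputs have the same address $a$,
and the values differ exactly when $|\bS_a\cap V|$ is odd. This has probability
\[
\frac{1-(1-2\rho)^{|V|}}{2}\ge\frac{1-e^{-12\eps}}{2}\ge3(1-e^{-2})\,\eps\ge2.5\,\eps,
\]
where the middle step uses the concavity of $1-e^{-12\eps}$ on $[0,1/6]$.

Flipping $V$ either fixes all addresses or matches them in pairs, so it splits them
into $L\ge2^{3k/4-1}$ orbits of equal size. For an orbit $O$, let $\bY_O$ be the
fraction of the inputs $x$ with address in $O$ for which
$\boldf(x)\ne\boldf(x^{(V)})$. Then $I_V(\boldf)$ is the average of the $\bY_O$.
They are independent, since $\bY_O$ is determined by $(\br_a,\bS_a)_{a\in O}$, and
each has mean at least $2.5\,\eps$ by (\ref{eq:point}). The Chernoff bound and
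$\eps\ge2^{-k/2}$ give
\[
\Pr\big[I_V(\boldf)<2\eps\big]\le e^{-\eps L/20}\le\exp(-2^{k/4}/40).
\]
There are at most $2^{k+2m}\le4^k$ sets $V$. The total failure probability is therefore
at most $1/25+4^k\exp(-2^{k/4}/40)$, which is below $1/12$ when $k_0$ is large.
\end{proof}

\section{The coin problem}\label{sec:coin}

In the \emph{coin problem}, a string $\bz$ is drawn as in step 3, from either the yes
or the no distribution. A randomized algorithm picks a set $\bR\subseteq[n]$
independently of $\bz$, reads $\bz_{|\bR}$, and then accepts or rejects. Its
\emph{cost} is $\E|\bR|$. Its \emph{advantage} is its acceptance probability in the
yes case minus that in the no case. The following standard bound is proved in
Section~\ref{sec:coinproof}.

\begin{lemma}\label{lem:coin}
An algorithm for the coin problem with cost $c$ has advantage at most
$2\gamma\sqrt{c}$.
\end{lemma}

\section{Reducing from the coin problem to junta testing}\label{sec:red}

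Take a non-adaptive $\eps$-tester for $k$-juntas that makes at most $q$ queries.
We use it to solve the coin problem.

\begin{enumerate}
\item[(a)] Toss the tester's coins to obtain its query set $X$. Independently, carry
out steps 1 and 2 of Section~\ref{sec:dist}. For each address $a$, let
\[
\bT_a=\big\{j\in\bW:\ x_j\ne y_j\text{ for some }x,y\in X\text{ with address }a\big\}.
\]
\item[(b)] Read $\bz$ on the set $\bR=\bigcup_a(\bS_a\cap\bT_a)$.
\item[(c)] Answer each query $x\in X$, whose address is $a$, with
$\br_a\oplus\bigoplus_{j\in\bS_a\cap\bT_a}\bz_jx_j$. Output the tester's verdict.
\end{enumerate}

\begin{claim}\label{cl:adv}
This algorithm has advantage at least $1/2$.
\end{claim}
\begin{proof}
Condition on everything except the bits $\br_a$. The answer in (c) differs from the
value (\ref{eq:f}) by $\bigoplus_{j\in S_a\setminus T_a}z_jx_j$. By the definition of
$T_a$, this is the same constant for all queries with address $a$. Adding a constant
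to each $\br_a$ leaves these bits independent and uniform, so the simulated answers
have exactly the joint distribution of $(\boldf(x))_{x\in X}$. By
Lemmas~\ref{lem:yes} and~\ref{lem:no}, the algorithm accepts with probability at least
$5/6-1/12=3/4$ in the yes case and at most $1/6+1/12=1/4$ in the no case.
\end{proof}

\begin{claim}\label{cl:cost}
This algorithm has cost at most $4\rho q$.
\end{claim}
\begin{proof}
Fix $X$; since the tester is non-adaptive, this does not affect the distribution of
steps 1 and 2. For $B\subseteq[n]$ let $N(B)=|\{x_{|B}:x\in X\}|$, and let
$\nu_t\in[0,q]$ be the average of $N(B)$ over all sets $B$ of size $t$.

When $j\in\bW$ is added to $\bM$, the class of queries with address $a$ splits in two
if $j\in\bT_a$, and stays whole otherwise. Therefore
\[
\sum_a|\bT_a|=\sum_{j\in\bW}\big(N(\bM\cup\{j\})-N(\bM)\big).
\]
Given $\bs=s$, let $\bj$ be uniform in $\bW$. Then $\bM$ and $\bM\cup\{\bj\}$ are
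uniformly random sets of sizes $k-s$ and $k-s+1$, so the sum has conditional
expectation $2s(\nu_{k-s+1}-\nu_{k-s})$. In particular these differences are
nonnegative. Averaging over $s$ and using $2s\le4m$,
\[
\E\sum_a|\bT_a|=\frac1m\sum_{s=m+1}^{2m}2s\,(\nu_{k-s+1}-\nu_{k-s})
\le4\,(\nu_{k-m}-\nu_{k-2m})\le4q.
\]
Finally, $\bM$ and $\bW$ determine the sets $\bT_a$, and given them each element of
$\bT_a$ lies in $\bS_a$ with probability $\rho$. Hence $\E|\bR|\le4\rho q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:coin} and the two claims give $1/2\le2\gamma\sqrt{4\rho q}$, that is,
\[
q\ge\frac{1}{64\gamma^2\rho}=\frac{m^{3/2}}{3456\,\eps}=\Omega(k^{3/2}/\eps).\qedhere
\]
\end{proof}

\section{A lower bound for the coin problem}\label{sec:coinproof}

What remains is the usual Hellinger distance calculation.

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Fix the algorithm's random choices, and hence $R$. Let $P$ and $Q$ be the distributions
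of $\bz_{|R}$ in the two cases. They are product distributions, so
$\beta=\sum_u\sqrt{P(u)Q(u)}$ equals $(1-4\gamma^2)^{|R|/2}$. The conditional advantage
is at most their total variation distance, and by Cauchy--Schwarz
\begin{align*}
\dtv(P,Q)&=\frac12\sum_u\Big|\sqrt{P(u)}-\sqrt{Q(u)}\Big|\Big(\sqrt{P(u)}+\sqrt{Q(u)}\Big)\\
&\le\frac12\sqrt{(2-2\beta)(2+2\beta)}=\sqrt{1-(1-4\gamma^2)^{|R|}}\le2\gamma\sqrt{|R|}.
\end{align*}
Now average over the random choices, using $\E\sqrt{|\bR|}\le\sqrt{\E|\bR|}$.
\end{proof}

\appendix

\section{Deriving Theorem~\ref{thm:all} from Theorem~\ref{thm:main}}\label{app}

As in \cite{CSTWX17}, the remaining parameters are covered by the well-known
$\Omega(1/\eps)$ bound. A random translate of one fixed set proves it for all $\eps$
at once.

\begin{claim}\label{cl:small}
If $k<n$ and $2^{-n}\le\eps\le1/6$, then a non-adaptive $\eps$-tester for $k$-juntas
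needs $q\ge1/(3\eps)$ queries.
\end{claim}
\begin{proof}
Fix a set $B$ of $\lceil\eps2^n\rceil$ strings of even Hamming weight. This is possible
because $\lceil\eps2^n\rceil\le2\eps2^n\le2^{n-1}$. For $y\in\zo^n$, let $g_y$ be the
indicator function of $B\oplus y$. No two points of $B\oplus y$ are adjacent, so
$I_{\{i\}}(g_y)=2|B|/2^n\ge2\eps$ for every $i$. Every $k$-junta ignores some variable,
so $g_y$ is $\eps$-far from $k$-juntas by (\ref{eq:flip}).

Run the tester with the same coins on the zero function and on $g_{\by}$, for uniform
$\by$. The verdicts must differ with probability at least $2/3$. They can differ only
if a query lies in $B\oplus\by$, which has probability at most $q|B|/2^n\le2\eps q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $k\ge k_0$ and $\eps\ge2^{-k/2}$, apply Theorem~\ref{thm:main}, noting that
$\log(1/\eps)>1$. Otherwise $k<\max\{k_0,\,2\log(1/\eps)\}=O(\log(1/\eps))$, so the
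bound to be proved follows from $q=\Omega(1/\eps)$, which is Claim~\ref{cl:small}.
\end{proof}

\end{document}
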